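# Uniqueness of the critical bias for diffusion in time-dependent random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Doussal and Thiery predicted that, in dimension $d\ge3$, the large deviations of a tracer in a short-range correlated, time-dependent flow undergo one phase transition as the bias grows. Existing theorems describe small and large bias, but do not exclude repeated alternations in between. We prove that the transition of the rate function is unique in their isotropic Gaussian model, provided the covariance is nonnegative and the eddy diffusivity does not exceed the molecular one. At weak noise we prove uniqueness along every ray for any nondegenerate short-range covariance, including incompressible flows. The proof bounds the effect of the transport noise by the relative entropy of two replicas. Without restrictions the prediction is false: in every $d\ge3$ we construct a short-range Gaussian flow with at least three transitions along one ray.

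**Introduction** A tracer in a flow with short-range correlations in space and time typically diffuses normally. Its rare trajectories are much more sensitive to the medium. In $d=1$ the logarithm of their probability has Tracy–Widom fluctuations in a solvable model [1], and the Kardar–Parisi–Zhang (KPZ) equation appears at moderate deviations [2].

Le Doussal and Thiery [3] proposed a picture for general $d$. They rewrote the large deviation problem as a directed polymer whose noise is proportional to the bias, perturbed by a transport noise, and argued that the latter is irrelevant. For $d\ge3$ they conjectured a single critical bias. Inside a cone of velocities the disorder leaves the large deviation rate unchanged, and everywhere outside it the paths are pinned.

The two ends of this picture are known for lattice walks. For $d\ge3$ the quenched and annealed rate functions agree near the typical velocity [4]. They differ near extreme velocities [5], and in $d=1,2$ also arbitrarily close to the typical one [6]. Drillick and Parekh [7] characterize the fluctuations in the subcritical regime. Barraquand, Hartmann and Le Doussal [8] observe the transition numerically in $d=3$ and bound it from below by a second moment calculation.

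To our knowledge, it has not been shown that there is only one transition. For polymers this follows from monotonicity in the temperature [9]. Related results vary the strength of the disorder at a fixed velocity [10], or the temperature for a fixed tilted walk [11]. They do not apply to the bias, because the field that creates the polymer potential also moves the particle, and only the first effect grows with the bias.

In this Letter we prove a differential inequality in the bias that replaces this monotonicity. As in the method of Aizenman and Grimmett [12], an unsigned contribution to a derivative is dominated by a positive one. Here the comparison comes from an entropy bound. Our results concern rate functions and localization, and we do not address the KPZ exponents or distributions. The main argument is given below and the remaining proofs are in the Supplemental Material (SM).

**Main analysis** Let $V(x,t)$ be a centered Gaussian vector field on $\mathbb R^d$ with covariance $C_{ij}(x-y)\min(t,t')$, where $C$ is smooth. Its time derivative is a Kraichnan velocity field [13]. The tracer obeys the Itô equation
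$$dX_t=V(X_t,dt)+\sqrt\kappa\,dB_t,\qquad X_0=0,\tag{1}$$
with $\kappa>0$ and $B$ an independent Brownian motion. We write $\langle\cdot\rangle$ and $P^V$ for the thermal average and probability in a fixed field, and $\mathbb E$ for the average over all randomness.

Under $\mathbb E$, $X$ is Brownian with covariance $\nu=\kappa\,\mathrm{Id}+C(0)$, so the annealed rate function is $I_{\rm a}(u)=\frac12u\cdot\nu^{-1}u$. In law, a uniform force only translates the velocities. The observed velocity $u=\nu\lambda$ therefore plays the role of the bias. Define
$$Z_T=\langle e^{\lambda\cdot X_T}\rangle,\qquad W_T=Z_Te^{-T\lambda\cdot\nu\lambda/2},\qquad G_T(\lambda)=-\mathbb E\ln W_T .\tag{2}$$

The *gap* $G=\lim_T G_T/T$ exists, is continuous and nonnegative, and has two interpretations (SM). First, with errors $o(T)$ in probability,
$$\ln P^V(|X_T-uT|<\delta T)\ \begin{cases}\le -T\,[I_{\rm a}(u)+G(\lambda)-\delta|\lambda|]+o(T)&\text{always,}\\[2pt] \ge -T\,[I_{\rm a}(u)+\delta|\lambda|]+o(T)&\text{if }G(\lambda)=0.\end{cases}\tag{3}$$
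So the quenched and annealed rates agree at $u$ exactly when $G(\lambda)=0$. Second, let $c_\lambda(x)=\lambda\cdot C(x)\lambda$, and let $\rho_t$ be the law of $X_t$ in the given field, reweighted by $e^{\lambda\cdot X_t}/Z_t$. As for polymers [14],
$$G_T=\frac12\int_0^T\mathbb E\iint c_\lambda(x-y)\,\rho_t(dx)\rho_t(dy)\,dt .\tag{4}$$
Thus $G$ is also the order parameter for localization of the endpoint. We call $\lambda$ *pinned* if $G(\lambda)>0$.

By short-range correlations we mean
$$\|C(y)\|\le\sigma^2w(y),\qquad w(y)=(1+|y|^2/r_c^2)^{-1}.\tag{5}$$
We also use a length $\ell$ such that
$$c_\lambda(x)\ge c_\lambda(0)\,(1-|x|^2/\ell^2)\quad\text{for all }x.\tag{6}$$
Since $c_\lambda$ is even with bounded second derivatives, $\ell$ exists whenever $c_\lambda(0)>0$. One $\ell$ serves for all $\lambda$ if $C(0)$ is invertible.

The model of [3] has $C$ proportional to the identity, and then $\nu$ is a scalar.

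**Theorem 1.** *Let $C(x)=R(|x|)\,\mathrm{Id}$ with $R\ge0$ and $0<R(0)\le\kappa$. Put $\alpha=1-\sqrt{1-R(0)/\kappa}$. Then $|\lambda|^\alpha G(\lambda)$ is a nondecreasing function of $|\lambda|$, and there is $\lambda_c<\infty$ such that*
$$G(\lambda)=0\iff|\lambda|\le\lambda_c .$$
*If $d\ge3$ and (5) holds, then*
$$\frac{\sqrt\kappa}{10\,\sigma r_c}\le\lambda_c\le\frac{10\,d\sqrt\nu}{\ell\sqrt{R(0)}} .\tag{7}$$

The two rate functions therefore agree precisely on the ball $|u|\le u_c=\nu\lambda_c$. This is the cone predicted in [3].

We now derive the monotonicity. The argument up to (10) holds for any $C$. Take two replicas $X,X'$ in the same field, with independent thermal noises $B,B'$, and put $Y=X-X'$. Define two probability measures on the field and the noises up to time $T$ by their densities,
$$Q:\ \frac{e^{\lambda\cdot(X_T+X_T')}}{Z_T^2},\qquad\qquad \hat P_2:\ \exp\Big(\lambda\cdot(X_T+X_T')-T\lambda\cdot\nu\lambda-\int_0^Tc_\lambda(Y_t)\,dt\Big).$$
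Under $Q$ the field keeps its original law, and the replicas are independent samples of the tilted path measure. The second density is an exponential martingale. By Girsanov's theorem, $\hat B_t=B_t-\sqrt\kappa\lambda t$ and $\hat B'_t=B'_t-\sqrt\kappa\lambda t$ are independent Brownian motions under $\hat P_2$.

Introduce
$$A=\mathbb E_Q\!\int_0^T\! c_\lambda(Y_t)\,dt,\qquad \Gamma=\frac1{\sqrt\kappa}\,\mathbb E_Q\!\int_0^T\! C(Y_t)\lambda\cdot d\hat B_t,\qquad S=\mathbb E_Q\!\int_0^T\!|C(Y_t)\lambda|^2dt .$$
The overlap $A$ is nonnegative because $c_\lambda$ is positive definite. Gaussian integration by parts and Galilean invariance give the exact identity (SM)
$$\lambda\cdot\nabla G_T=A+\Gamma .\tag{8}$$
For a directed polymer only $A$ would appear. The term $\Gamma$ is the contribution of the transport noise, and it has no evident sign.

The key point is that the relative entropy of $Q$ with respect to $\hat P_2$ is explicit. Since $dQ/d\hat P_2=W_T^{-2}\exp\int_0^T c_\lambda(Y_t)dt$, it equals
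$$\mathcal E=A+2G_T .\tag{9}$$
The entropy inequality states that $\mathbb E_Q\Phi\le\mathcal E+\ln\hat{\mathbb E}_2e^\Phi$. We apply it to $\Phi=\theta N-\frac12\theta^2[N]$, where $\theta\in\mathbb R$,
$$N=\int_0^TC(Y_t)\lambda\cdot d\hat B_t+\int_0^TC(-Y_t)\lambda\cdot d\hat B'_t ,$$
and $[N]$ is the quadratic variation. Then $\hat{\mathbb E}_2e^\Phi=1$. Exchanging the replicas shows that $\mathbb E_QN=2\sqrt\kappa\,\Gamma$ and $\mathbb E_Q[N]=2S$. Hence $2\theta\sqrt\kappa\,\Gamma-\theta^2S\le\mathcal E$ for every $\theta$, that is
$$\kappa\,\Gamma^2\le S\,(A+2G_T).\tag{10}$$

In the setting of Theorem 1 put $r=R(0)/\kappa\le1$. Since $R^2\le R(0)R$, we have $S\le r\kappa A$. The Cauchy–Schwarz inequality in $\mathbb R^2$ gives
$$\sqrt r\,\sqrt{A(A+2G_T)}+\sqrt{1-r}\;G_T\le A+G_T .$$
Combining this with (8) and (10),
$$\lambda\cdot\nabla G_T\ \ge\ A-\sqrt{rA(A+2G_T)}\ \ge\ -\alpha\,G_T .\tag{11}$$
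So $|\lambda|^\alpha G_T$ is nondecreasing along rays for every $T$, and the same holds for $G$. By rotation invariance and continuity, the zero set of $G$ is a closed ball or the whole space.

**Scales of the transition** Two estimates proved in the SM complete the proof of Theorem 1. For any $C$,
$$c_\lambda(0)\ge100\,d^2\|\nu\|/\ell^2\quad\Longrightarrow\quad G(\lambda)>0 .\tag{12}$$
In the other direction, for $d\ge3$ and $C$ as in Theorem 1 satisfying (5), the gap vanishes for $|\lambda|\le\sqrt\kappa/(10\sigma r_c)$.

For a fixed shape of $R$, the two sides of (7) differ by a bounded factor. In the notation of [3], where $\kappa$ is of order $D$ and $R(0)$ of order $D\sigma_\xi^2$, they give $u_c\asymp D/(\sigma_\xi r_c)$. This is the scaling suggested there by the renormalization group.

**General flows** Pointwise positivity of $C$ fails in important cases, for instance for incompressible flows with integrable covariance. At weak noise it is not needed, because $S$ can be bounded by a second use of the entropy inequality (SM).

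**Theorem 2.** *Let $d\ge3$, fix $\kappa>0$, and let $C=\varepsilon C_0$, where $C_0$ satisfies (5) and $C_0(0)$ is invertible. There are $\varepsilon_0,c>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and every unit vector $e$, there is $\lambda_c(e)$ with*
$$G(se)=0\iff s\le\lambda_c(e)\quad(s\ge0),\qquad\qquad c\,\varepsilon^{-1/2}\le\lambda_c(e)\le c^{-1}\varepsilon^{-1/2}.$$

No isotropy or reflection symmetry is assumed.

**Re-entrant transition** The weak noise assumption in Theorem 2 cannot simply be traded for short-range correlations. Let $k$ be a smooth, even, compactly supported, positive definite function on $\mathbb R$ with $k(0)=1$. Let $\phi$ be a scalar Gaussian field, Brownian in time, with spatial covariance $k(x_2)\prod_{j\ne2}k(\varepsilon x_j)$. Set
$$V_1=\partial_2\phi,\qquad V_2=\phi-\partial_1\phi,\qquad V_j=0\ \ (j\ge3),\qquad\kappa=\varepsilon .\tag{13}$$
This flow has a finite range of dependence and satisfies $\nabla\cdot V=V_1$. Equivalently $\nabla\cdot(e^{-x_1}V)=0$, the anelastic constraint of a stratified atmosphere.

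**Theorem 3.** *Let $d\ge3$. For the flow (13) with $\varepsilon$ small enough, $G$ vanishes in a neighborhood of $0$ and in a neighborhood of $e_1$. On the other hand $G(e_1/4)>0$, and $G(se_1)>0$ for all large $s$.*

As the velocity grows along this ray, the tracer becomes pinned, unpins, and becomes pinned again. The first pinning is due to the clustering of particles in a compressible flow. The unpinning comes from a duality $\lambda\leftrightarrow e_1-\lambda$ implied by the anelastic constraint. The proof is in the SM.

**Extreme value statistics** In the setting of Theorem 1, release $\lfloor e^{\gamma T}\rfloor$ independent tracers in the same field, with $\gamma>0$. Let $x_{\max}$ be their largest displacement at time $T$ along a unit vector $e$. Put $s=\sqrt{2\gamma/\nu}$.

The Chernoff bound at tilt $se$ and a union bound give, in probability,
$$x_{\max}/T\le\sqrt{2\nu\gamma}-G(se)/s+o(1).$$
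If $s\le\lambda_c$, the lower bound in (3) shows that the quenched mean number of tracers near any velocity $ve$ with $0\le v<\sqrt{2\nu\gamma}$ diverges. Hence the front has the speed $\sqrt{2\nu\gamma}$ of ordinary diffusion for all $\gamma\le u_c^2/(2\nu)$, and it is strictly slower for every larger $\gamma$.

**Conclusion** The single threshold conjectured in [3] holds, at the level of rate functions and endpoint localization, for isotropic flows with $R\ge0$ and $R(0)\le\kappa$. It also holds for all nondegenerate short-range Gaussian flows at weak noise, but it is not a consequence of short-range correlations alone. We do not know whether the isotropic model keeps a single threshold when $R(0)>\kappa$. It would also be interesting to find an analogue of (10) for the Dirichlet walk of [8], which lacks Galilean invariance.

---

## Supplemental Material

Write $V(x,t)=\sum_kv_k(x)\beta^k_t$, with independent Brownian motions $\beta^k$ and $\sum_kv_k(x)v_k(y)^{\mathsf T}=C(x-y)$. Note that $C(-y)=C(y)^{\mathsf T}$ and $\|C(y)\|\le\|C(0)\|$. We set $C_s=(C+C^{\mathsf T})/2$, and $\langle\cdot\rangle_\lambda$ denotes the thermal average reweighted by $e^{\lambda\cdot X_T}/Z_T$.

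Let $J_{t,T}$ be the Jacobian of the flow (1) along $X$ between times $t$ and $T$. It has moments of all orders, and the Malliavin derivatives of $X_T$ are [15,16]
$$D^{\beta^k}_tX_T=J_{t,T}\,v_k(X_t),\qquad D^B_tX_T=\sqrt\kappa\,J_{t,T}.$$
By Jensen's inequality $Z_T$ and $1/Z_T$ also have all moments. These facts justify the differentiations and integrations by parts below.

**Existence and meaning of the gap**

Jensen's inequality gives $0\le\mathbb E\ln Z_T\le T\lambda\cdot\nu\lambda/2$. The ratio $Z_{T+T'}/Z_T$ is an average under $\rho_T$ of copies of $Z_{T'}$ that are independent of the past. By Jensen's inequality again, $\mathbb E\ln Z_T$ is superadditive. Hence $G$ exists and $0\le G\le\lambda\cdot\nu\lambda/2$. The function $\Lambda=\lambda\cdot\nu\lambda/2-G$ is finite and convex, so $G$ is continuous.

Itô's formula and the stochastic Fubini theorem give
$$dW_t=W_t\sum_k\Big(\int\lambda\cdot v_k\,d\rho_t\Big)d\beta_t^k ,$$
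and applying Itô's formula to $\ln W_t$ gives (4).

We next show that $\ln Z_T$ concentrates. Fix the field, and let $g_t$ be the conditional mean of $J_{t,T}^{\mathsf T}\lambda$ under $\langle\cdot\rangle_\lambda$, given $B$ up to time $t$. By the Clark–Ocone formula, $B$ has drift $\sqrt\kappa\,g_t$ under this measure. Computing its entropy relative to Wiener measure in two ways, and using convexity in $\lambda$,
$$\frac\kappa2\int_0^T\langle|g_t|^2\rangle_\lambda\,dt=\langle\lambda\cdot X_T\rangle_\lambda-\ln Z_T(\lambda)\le\ln Z_T(2\lambda)-2\ln Z_T(\lambda).$$
The mean of the right side is at most $2T\lambda\cdot\nu\lambda$. Also $D_t^{\beta^k}\ln Z_T=\langle g_t\cdot v_k(X_t)\rangle_\lambda$. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}\ln Z_T\le\|C(0)\|\;\mathbb E\!\int_0^T\langle|g_t|^2\rangle_\lambda\,dt=O(T).$$
So $T^{-1}\ln W_T\to-G$ in $L^2$.

The upper bound in (3) is now the Chernoff bound. If $G(\lambda)=0$, then $\Lambda(\lambda+h)-\Lambda(\lambda)\le u\cdot h+\frac12h\cdot\nu h$ for all $h$. The Chernoff bound, with small $h$ along the coordinate axes, shows that $\rho_T$ gives mass tending to one to $\{|x-uT|<\delta T\}$. Removing the tilt gives the lower bound in (3).

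**Derivative of the gap**

We prove (8). Write
$$\lambda\cdot X_T=\sum_k\int_0^T\lambda\cdot v_k(X_t)\,d\beta_t^k+\sqrt\kappa\,\lambda\cdot B_T ,$$
and integrate by parts against $e^{\lambda\cdot X_T}/Z_T$. The derivative of the denominator introduces the second replica, whose Jacobian we call $J'$. We obtain
$$\mathbb E_Q[\lambda\cdot X_T]=\mathbb E_Q\!\int_0^T\!\lambda\cdot J_{t,T}\,\nu\lambda\,dt-\mathbb E_Q\!\int_0^T\!\lambda\cdot J'_{t,T}\,C(X_t'-X_t)\lambda\,dt .$$
Exchange the replicas in the last term. Since $Z_T$ does not depend on $B$, integration by parts in $B$ gives, for any bounded adapted $h$,
$$\mathbb E_Q\int_0^T h_t\cdot dB_t=\sqrt\kappa\;\mathbb E_Q\int_0^T\lambda\cdot J_{t,T}\,h_t\,dt .$$
Therefore
$$\sqrt\kappa\;\mathbb E_Q[\lambda\cdot X_T]=\nu\lambda\cdot\mathbb E_QB_T-\mathbb E_Q\int_0^TC(Y_t)\lambda\cdot dB_t .\tag{S1}$$

If $B_t$ is replaced by $B_t+\eta t$, then $X_t-\sqrt\kappa\,\eta t$ solves (1) in the field $V(x+\sqrt\kappa\,\eta t,dt)$, which has the same law as $V$. By the Cameron–Martin formula,
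$$\mathbb E\ln\big\langle e^{\lambda\cdot X_T+\eta\cdot B_T-|\eta|^2T/2}\big\rangle=\mathbb E\ln Z_T+\sqrt\kappa\,T\,\lambda\cdot\eta .$$
Differentiating at $\eta=0$ yields $\mathbb E_QB_T=\sqrt\kappa\,\lambda T$. Finally,
$$\lambda\cdot\nabla G_T=T\lambda\cdot\nu\lambda-\mathbb E_Q[\lambda\cdot X_T].$$
Inserting (S1) and $dB=d\hat B+\sqrt\kappa\lambda\,dt$ gives (8).

**A criterion for pinning**

The following lemma is a form of the coarse-grained change of measure of [6,17]. Let $\hat P_1$ have density $e^{\lambda\cdot X_T-T\lambda\cdot\nu\lambda/2}$. Under $\hat P_1$, the process $\tilde X_t=X_t-\nu\lambda t$ is Brownian with covariance $\nu$, and $V(x,dt)$ has drift $C(x-X_t)\lambda\,dt$.

**Lemma.** *Let $\delta,\tau>0$, and let $m>0$ be a function of the field on $[0,\tau]$ with $\mathbb Em=1$. Let $m_y$ be the same function of the field seen from $y$. Suppose that, uniformly in $y\in[-\delta/2,\delta/2]^d$, the variable $|\ln m_y|$ has an exponential moment under $\hat P_1$, and*
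$$\hat{\mathbb E}_1\ln m_y\ge E_0>h:=d+d\ln\big(3+2\sqrt{\|\nu\|\tau}/\delta\big).$$
*Then $G(\lambda)>0$.*

*Proof.* Put $L=\delta+\sqrt{\|\nu\|\tau}$. Let $q$ be the probability on $\delta\mathbb Z^d$ proportional to $e^{-|z|_1/L}$. Its normalizing sum is $\coth^d(\delta/2L)\le(1+2L/\delta)^d$. Let $m^{(i,z)}$ be $m$ evaluated on the field seen from the point $z+i\tau\nu\lambda$ and the time $i\tau$. With $z_0=0$, define
$$M=\sum_{z_1,\dots,z_n}\ \prod_{i=0}^{n-1}q(z_{i+1}-z_i)\,m^{(i,z_i)} .$$
Independence in time gives $\mathbb EM=1$.

Keep only the term in which $z_i$ is the lattice point nearest to $\tilde X_{i\tau}$, and let $\xi_i$ be the logarithm of its $i$th factor. Then $\ln M\ge\sum_i\xi_i$.

Condition under $\hat P_1$ on the past at time $i\tau$. The future seen from $X_{i\tau}$ has law $\hat P_1$, and the conditional mean of $|z_{i+1}-z_i|_1$ is at most $dL$. So $\xi_i$ has conditional mean at least $E_0-h>0$, and uniformly bounded conditional exponential moments. For a small $p>0$ it follows that $\hat{\mathbb E}_1M^{-p}\le e^{-cn}$ with $c>0$.

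Since $\mathbb E\ln M\le0$, Jensen's inequality gives
$$-G_{n\tau}\le\mathbb E\ln(W_{n\tau}M^{-p})\le\ln\hat{\mathbb E}_1M^{-p}\le-cn.\qquad\square$$

To prove (12), take $\delta=\ell/\sqrt d$ and $\tau=\ell^2/(4d\|\nu\|)$, so that $h<3d$. Choose
$$m=\exp\Big(\tfrac12\int_0^\tau\lambda\cdot V(\nu\lambda t,dt)-\tfrac18\tau c_\lambda(0)\Big).$$
For $t\le\tau$ we have $\hat{\mathbb E}_1|y-\tilde X_t|^2\le\ell^2/2$. Then (6) gives
$$\hat{\mathbb E}_1\ln m_y=\tfrac12\int_0^\tau\hat{\mathbb E}_1c_\lambda(y-\tilde X_t)\,dt-\tfrac18\tau c_\lambda(0)\ \ge\ \frac{\ell^2c_\lambda(0)}{32\,d\|\nu\|}.$$
This exceeds $3d$ under the hypothesis of (12), and the Lemma applies.

**Small bias, and proof of Theorem 2**

Let $d\ge3$ and assume (5). Under $\hat P_2$ the separation $Y$ is a diffusion with generator
$$\mathcal L_\lambda=a:\nabla^2+b_\lambda\cdot\nabla,\qquad a=\nu-C_s(y),\qquad b_\lambda=(C(y)-C(-y))\lambda .\tag{S2}$$
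Let $\psi=w^{1/4}$. Direct differentiation gives, with $\|\cdot\|_1$ the trace norm,
$$-\frac{\Delta\psi}{\psi}\ge\frac{w}{4r_c^2},\qquad\frac{\|\nabla^2\psi\|_1}{\psi}\le\frac{d\,w}{r_c^2},\qquad\frac{|\nabla\psi|}{\psi}\le\frac1{2r_c}.$$
It follows that $-\mathcal L_\lambda\psi/\psi\ge\kappa w/(8r_c^2)$ in each of two cases.

(i) $C$ is as in Theorem 1. Then $b_\lambda=0$, and $a$ is a scalar not smaller than $\kappa$.

(ii) $\sigma^2\le\kappa/(32d)$ and $|\lambda|\le\lambda_1:=\kappa/(16\sigma^2r_c)$. Here we use $\|a-\kappa\,\mathrm{Id}\|\le2\sigma^2$ and $|b_\lambda|\le2\sigma^2|\lambda|w$.

In both cases $\psi(Y_t)\exp\big(\frac{\kappa}{8r_c^2}\int_0^tw(Y_s)ds\big)$ is a positive $\hat P_2$-supermartingale starting from $1$. We apply the entropy inequality to its logarithm. The endpoint term satisfies $-\mathbb E_Q\ln\psi(Y_T)=O(\ln T)$, because
$$\mathbb E_Q|X_T|\le\ln\mathbb Ee^{(1+|\lambda|)|X_T|}=O(T).$$
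Hence, locally uniformly in $\lambda$,
$$\mathbb E_Q\int_0^Tw(Y_t)\,dt\le\frac{8r_c^2}{\kappa}(A+2G_T)+O(\ln T).\tag{S3}$$

*Vanishing of the gap.* Let $|\lambda|\le\lambda_0:=\sqrt\kappa/(10\sigma r_c)$. In case (ii) this implies $|\lambda|\le\lambda_1$. Put $U=\sigma^2|\lambda|^2\,\mathbb E_Q\int_0^Tw(Y_t)dt$. Then $A\le U$ and $S\le\|C(0)\|U\le\kappa U$.

By (S3), $U\le0.08(U+2G_T)+O(\ln T)$, so $U\le0.18\,G_T+O(\ln T)$. Now (8) and (10) give
$$\lambda\cdot\nabla G_T\le U+\sqrt{U(U+2G_T)}\le G_T+o(T).$$
Integrate along a ray from $s_0$ to $s$, where $0<s_0<s\le\lambda_0$, and let $T\to\infty$. This gives
$$G(se)/s\le G(s_0e)/s_0\le\|\nu\|s_0/2 .$$
Letting $s_0\to0$ shows that $G=0$ for $|\lambda|\le\lambda_0$. This proves the lower bounds on $\lambda_c$ in Theorems 1 and 2.

*Uniqueness at weak noise.* For $C=\varepsilon C_0$ we may take $\sigma^2$ proportional to $\varepsilon$, with $r_c$ and $\ell$ fixed. Case (ii) applies for small $\varepsilon$. For $|\lambda|\le\lambda_1$, (5) and (S3) give
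$$S\le\sigma^4|\lambda|^2\,\mathbb E_Q\int_0^Tw(Y_t)dt\le\frac\kappa{32}(A+2G_T)+O(\ln T).$$
By (10), $|\Gamma|\le\frac12(A+2G_T)+O(\ln T)$. Since $A\ge0$, (8) implies
$$\lambda\cdot\nabla G_T\ge-G_T-O(\ln T).$$
Hence $s\,G(se)$ is nondecreasing on $(0,\lambda_1]$.

By (12), $G(\lambda)>0$ whenever $|\lambda|\ge\lambda_2$, with $\lambda_2=O(\varepsilon^{-1/2})$. Since $\lambda_1$ is proportional to $\varepsilon^{-1}$, we have $\lambda_2<\lambda_1$ for small $\varepsilon$. The two ranges cover the ray, so the zero set of $G$ on it is an interval $[0,\lambda_c(e)]$ with $\lambda_0\le\lambda_c(e)\le\lambda_2$. This proves Theorem 2.

**The stratified flow**

We prove Theorem 3. Put $k_2=-k''(0)>0$. Since $c_{se_1}(0)=s^2k_2$, positivity of $G(se_1)$ for large $s$ follows from (12).

*The gap vanishes near $0$ and near $e_1$.* This step holds for every $\varepsilon>0$. Let $\mathcal H_\lambda=\mathcal L_\lambda+c_\lambda$, with $\mathcal L_\lambda$ as in (S2). The definition of $\hat P_2$ gives
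$$\mathbb EW_T^2=\hat{\mathbb E}_2\exp\int_0^Tc_\lambda(Y_t)dt=1+\int_0^T(e^{t\mathcal H_\lambda}c_\lambda)(0)\,dt .\tag{S4}$$

The constraint $\nabla\cdot V=V_1$ implies $\sum_i\partial_iC_{ij}=C_{1j}$ and $\sum_j\partial_jC_{ij}=-C_{i1}$. Consequently $\nabla\cdot a=\frac12b_{e_1}$, and $\nabla\cdot b_\mu=2e_1\cdot C_s\mu$ for every vector $\mu$. With $\mu=\lambda-e_1/2$ we find
$$\mathcal H_\lambda=\nabla\cdot a\nabla+\big(b_\mu\cdot\nabla+\tfrac12\nabla\cdot b_\mu\big)+c_\mu+\tfrac14c_{e_1}.$$
The term in parentheses is antisymmetric in $L^2(\mathbb R^d)$ and odd in $\mu$. The other terms are symmetric and even in $\mu$. Thus the formal adjoint of $\mathcal H_\lambda$ is $\mathcal H_{e_1-\lambda}$.

The operator $\mathcal H_0=a:\nabla^2$ is uniformly elliptic, and $a=\nu$ outside a compact set. Since $d\ge3$, its diffusion is transient. Let $\chi\ge0$ be smooth, compactly supported and equal to $1$ on the support of $C$. Its Green potential $\varphi$ is smooth and positive, and $\mathcal H_0\varphi=-\chi$. The coefficients $b_\lambda$ and $c_\lambda$ are $O(|\lambda|)$ and vanish off the support of $C$. So $\mathcal H_\lambda\varphi\le-\chi/2$ for small $\lambda$.

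We use two standard facts about elliptic operators with smooth coefficients [18, Ch. 4]. An operator with a positive supersolution that is not a solution is subcritical, meaning that it has a locally integrable Green function. An operator is subcritical if and only if its formal adjoint is.

Therefore $\mathcal H_\lambda$ is subcritical for $\lambda$ near $0$ and near $e_1$. For such $\lambda$, (S4) is bounded in $T$, since $c_\lambda$ has compact support. By the Paley–Zygmund inequality, the probability that $W_T\ge1/2$ is bounded away from zero. As $T^{-1}\ln W_T\to-G$ in probability, $G(\lambda)=0$.

*The gap is positive at $\lambda=e_1/4$.* We apply the Lemma with a test particle that follows the flow without thermal noise. Let $d\Xi_t=V(\Xi_t,dt)$ with $\Xi_0=y$, and set
$$m_y=\exp\Big(\int_0^\tau\lambda\cdot V(\Xi_t,dt)-\tfrac12\tau c_\lambda(0)\Big).$$
Then $\mathbb Em_y=1$. Under $\hat P_1$ the exponent has bounded drift and bounded quadratic variation, so it has exponential moments. With $\Delta=\Xi-X$,
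$$\hat{\mathbb E}_1\ln m_y=\int_0^\tau\hat{\mathbb E}_1c_\lambda(\Delta_t)\,dt-\tfrac12\tau c_\lambda(0).\tag{S5}$$
The process $\Delta$ is a diffusion with drift $(C(\Delta)-C(0))\lambda-\kappa\lambda$ and covariance matrix $\kappa\,\mathrm{Id}+2(C(0)-C_s(\Delta))$.

Consider first the limiting coefficients at $\varepsilon=0$. Then $c_\lambda$ depends only on the second coordinate $z$ of $\Delta$. This coordinate is an autonomous diffusion with generator
$$(1-k(z))\,\partial_z^2-\tfrac14k'(z)\,\partial_z .$$
Applied to $|z|^{1/4}$, the generator gives
$$\tfrac14k_2|z|^{1/4}\big(-\tfrac38+\tfrac14+o(1)\big)\qquad\text{as }z\to0 .$$
Choose $z_*>0$ such that this expression is negative and $c_\lambda\ge0.9\,c_\lambda(0)$ for $0<|z|\le z_*$. The origin is absorbing, so $|z|^{1/4}$ is a supermartingale until $|z|$ reaches $z_*$.

Take $\delta=10^{-4}z_*$. Starting from $|z|\le\delta$, the level $z_*$ is ever reached with probability at most $0.1$. Since $|c_\lambda|\le c_\lambda(0)$, the right side of (S5) is at least
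$$(0.81-0.1-0.5)\,\tau c_\lambda(0)=0.21\,\tau c_\lambda(0).$$

The value $c_\lambda(0)=k_2/16$ does not depend on $\varepsilon$, while $h=O(\ln\tau)$ uniformly for $\varepsilon\le1$. Fix $\tau$ so large that $E_0=0.2\,\tau c_\lambda(0)$ exceeds $h$ for all $\varepsilon\le1$.

Now let $\varepsilon\to0$. The coefficients of $\Delta$, and $c_\lambda$, are uniformly bounded and converge locally uniformly. The limiting martingale problem is well posed, because its coefficients are smooth with bounded derivatives. Under these conditions the laws of the diffusions converge weakly along any convergent sequence of starting points [19, Theorem 11.1.4]. So (S5) converges uniformly in $y\in[-\delta/2,\delta/2]^d$, and it is at least $E_0$ for small $\varepsilon$. The Lemma gives $G(e_1/4)>0$, which completes the proof of Theorem 3.
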